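\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Weak solutions of nonlocal mean field games]
{Weak solutions of nonlocal mean field games with local couplings:
the sharp growth threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider time dependent mean field games on the torus, with pure jump
L\'evy noise of order $\sigma\in(1,2)$, a convex Hamiltonian of growth
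$|p|^\gamma$, and monotone local couplings of arbitrary growth. We prove
that there is exactly one distributional solution of finite energy when
$\gamma<\sigma$. The only condition on the noise is an $L^1$ bound for the
gradient of its heat kernel, so it may be nonsymmetric, singular, and
without moments. The threshold is sharp: for the fractional Laplacian and
every $\gamma\geq\sigma$ we construct uncountably many such solutions.
Thus Porretta's theory for Brownian noise extends to jump noise below the
natural growth, but its endpoint case does not. The reason is that a
control of finite critical energy can steer a stable process into a
Lebesgue null set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about weak solutions of the mean field game (MFG) system
\begin{equation}\label{MFG}
\begin{cases}
-\partial_tu-\LL u+H(t,x,Du)=f(t,x,m)&\text{in }Q=(0,T)\times\T,\\
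\partial_tm-\LL^*m-\dv\big(m\,D_pH(t,x,Du)\big)=0&\text{in }Q,\\
m(0)=m_0,\qquad u(T,x)=g(x,m(T,x)).
\end{cases}
\end{equation}
The Hamiltonian $H$ is convex and grows like $|p|^\gamma$. The couplings
$f,g$ are nondecreasing functions of the pointwise value of $m$. The
diffusion is the generator of a pure jump L\'evy process $Z$ in $\R^d$,
\begin{equation}\label{L}
\LL\phi(x)=a_0\cdot D\phi(x)+\int_{\R^d}\big[\phi(x+z)-\phi(x)
-D\phi(x)\cdot z1_{|z|<1}\big]\,d\mu(z),
\end{equation}
acting on periodic functions. The model case is
$\LL=-(-\Delta)^{\sigma/2}$ with $\sigma\in(1,2)$.

\subsection*{Background}
Systems like \eqref{MFG} describe Nash equilibria for a continuum of small
players \cite{LL,HMC}. Each player controls $dX_t=a_t\,dt+dZ_t$ and pays
for the control and for the congestion she meets. Her value function $u$
solves a Hamilton--Jacobi--Bellman (HJB) equation, and the density $m$ of
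the population solves a Fokker--Planck (FP) equation.

For local couplings of arbitrary growth, the basic energy estimate only
bounds $|Du|^\gamma$, $m|Du|^\gamma$ and $mf(t,x,m)$ in $L^1$. For
$\LL=\Delta$, Lasry and Lions \cite{LL} therefore proposed to work with
distributional solutions having this integrability. Porretta \cite{P}
proved that \eqref{MFG} is well posed in this class for Hamiltonians of at
most quadratic growth, the quadratic case included. To our knowledge the
corresponding problem for jump noise has remained open, even for the
fractional Laplacian.

Porretta's proof renormalizes the FP equation, and it uses that truncations
of $m$ have a gradient in $L^2$. For jump noise this is not available. The
diffusion recovers only $\sigma-1<1$ derivatives from the term $\dv(bm)$.
There is also no Girsanov formula that removes the drift.

\medskip\noindent{\bf Main results.}
\begin{itemize}
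\item[(i)] {\em Existence and uniqueness} of weak solutions of \eqref{MFG}
for $1<\gamma<\sigma$, in every dimension and with no restriction on the
growth of $f$ and $g$. See Theorem \ref{main}.
\item[(ii)] {\em Non-uniqueness} of weak solutions for every
$\gamma\geq\sigma$. See Theorem \ref{non}.
\end{itemize}

Scaling and the Brownian case suggest that $\gamma=\sigma$ should belong to
(i). Result (ii) shows that it does not. The mechanism is as follows. Let
$\sigma'=\sigma/(\sigma-1)$. Shifting the process by a fraction $\eps_j$
of the $j$-th length scale costs $\eps_j^{\sigma'}$. The resulting law is
singular when $\sum\eps_j^2=\infty$. Since $\sigma'>2$, this can happen at
finite total cost. The players can then collect a reward that is placed on
a null set, and the distributional formulation does not see that reward.

\medskip\noindent{\bf Secondary results.}
\begin{itemize}
\item[(iii)] {\em An $L^\infty$ bound independent of the drift}, for the FP
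equation with killing rate $\lambda|b|^q$, $q>\sigma'$. See Proposition
\ref{kill}.
\item[(iv)] {\em Strict positivity} of finite energy densities, with no
lower bound on $m_0$. See Proposition \ref{pos}.
\end{itemize}

The killed densities in (iii) replace renormalization. They are bounded, so
they can be tested against an HJB equation with $L^1$ data. By a comparison
principle they approximate $m$ from below as $\lambda\to0$. This gives the
energy identity on which uniqueness rests.

\subsection*{Literature}
For local diffusions, weak solutions are studied in \cite{LL,P,CGPT}.
Solutions in the sense of variational inequalities are constructed in
\cite{FGT}, and see \cite{FGM,GU} for recent work in that direction.

For nonlocal diffusions, Cesaroni et al.\ \cite{CCDNV} treat stationary
problems. Cirant and Goffi \cite{CG} treat time dependent problems with
regularizing couplings, and \cite{GMR} treats games of controls. The
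closest result to ours is due to Ersland and Jakobsen \cite{EJ}. They
obtain classical solutions in $\R^d$ for general L\'evy operators and
smooth local running costs, provided that $f$ is bounded or $H$ is globally
Lipschitz. In Theorem \ref{main}, $H$ is superlinear, $f$ is unbounded, and
the terminal cost is also a local coupling. As in \cite{EJ}, we work with
Duhamel formulas and $L^1$ bounds on derivatives of the heat kernel.

Several other ideas are borrowed. Lemma \ref{score} is a multidimensional
form of an inequality of Bobkov \cite{Bo}, and we follow his reduction to
uniform laws. Proposition \ref{comp} combines the quotient method of
\cite{BDRS} with a commutator estimate in the style of \cite{CET}, and it
mollifies by the semigroup as in \cite{AT}. The last step of the uniqueness
proof is the monotonicity argument of \cite{LL,P}. Appendix \ref{app} is
modelled on Riesz products \cite{Z}. Singular transition laws for
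diffusions with rough coefficients go back to Fabes and Kenig \cite{FK}.

\subsection*{Outline of paper}
Section \ref{s:pre} fixes notation and Section \ref{s:res} states the
results. Sections \ref{s:heat}, \ref{s:hjb} and \ref{s:fp} concern the heat
kernel, the HJB equation and the FP equation. Existence, uniqueness and
non-uniqueness are proved in Sections \ref{s:ex}, \ref{s:un} and
\ref{s:non}. The control used in the counterexample is built in Appendix
\ref{app}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
We write $\T=\R^d/\mathbb Z^d$ and $r'=r/(r-1)$. Unless indicated, $\int$
is over $\T$ and $\iint$ is over $Q$. Constants $C$ may change between
lines. By $\phi^\eps$ we mean the convolution of $\phi$ in $x$ with a
standard even mollifier.

\subsection{Nonlocal operators}
Throughout the paper we assume:
\begin{itemize}
\item[(L1)] $a_0\in\R^d$, and $\mu\geq0$ is a measure on
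$\R^d\setminus\{0\}$ with $\int1\wedge|z|^2\,d\mu<\infty$.
\item[(L2)] There is $\sigma\in(1,2)$ such that $Z_t$ has a density $K_t$
with $\|DK_t\|_{L^1(\R^d)}\leq Ct^{-1/\sigma}$ for $0<t\leq T$.
\end{itemize}
Set $P_t\phi(x)=\E\phi(x+Z_t)$ and $P_t^*\phi=K_t*\phi$. By the semigroup
property, all derivatives of $K_t$ are integrable. For $1\leq r\leq\infty$,
\begin{equation}\label{grad}
\|DP_t\phi\|_r+\|DP_t^*\phi\|_r\leq Ct^{-1/\sigma}\|\phi\|_r .
\end{equation}

\begin{example}
Condition (L2) holds if $d\mu/dz$ is comparable to $|z|^{-d-\sigma}$ in the
unit ball, and for sums of one-dimensional fractional Laplacians of orders
in $[\sigma,2)$ in the $d$ coordinate directions \cite[Section 4]{EJ}. It
is preserved when any operator of the form \eqref{L} is added to $\LL$,
because the kernels are convolved.
\end{example}

For $\eps>0$ let $\mu_\eps=\mu1_{|z|>\eps}$, with total mass $c_\eps$, and
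define
\begin{equation}\label{split}
\LL_\eps\phi=\LL\phi-\int\big[\phi(\cdot+z)-\phi\big]\,d\mu_\eps(z).
\end{equation}
This operator also satisfies (L1) and (L2). Indeed, its kernel is the
convolution of $K_t$ with the finite signed measure
$e^{c_\eps t}\sum_j(-t)^j\mu_\eps^{*j}/j!$.

\subsection{Linear equations}
Let $h\in L^1(Q)$ and $u_T\in L^1(\T)$. The distributional solution
$u\in L^1(Q)$ of
\begin{equation}\label{lin}
-\partial_tu-\LL u=h,\qquad u(T)=u_T,
\end{equation}
is unique, as one sees from its Fourier coefficients. It is given by
$u(t)=P_{T-t}u_T+\int_t^TP_{s-t}h(s)\,ds$.

Next let $m\geq0$ be a distributional solution of
\begin{equation}\label{FP}
\partial_tm-\LL^*m+\dv(bm)=S,\qquad m(0)=m_0,
\end{equation}
with $m,bm,S\in L^1(Q)$. It has a weakly continuous representative with
values in the finite measures, which we always use. It can be tested
against any function in $W^{1,1}(0,T;C^2(\T))$, and
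\begin{equation}\label{Duh}
m(t)=P_t^*m_0-\int_0^t\dv P^*_{t-s}(bm)(s)\,ds+\int_0^tP_{t-s}^*S(s)\,ds .
\end{equation}
If $S=-Vm$ and $u$ solves \eqref{lin}, then testing with $u^\eps$ gives
\begin{equation}\label{dual}
\int m_0\,u^\eps(0)=\int m(T)\,u_T^\eps
+\iint m\,\big(h^\eps-b\cdot Du^\eps+Vu^\eps\big).
\end{equation}
The same formulas hold on subintervals of $[0,T]$.

\section{Existence, uniqueness and non-uniqueness}\label{s:res}

\subsection{Assumptions}
The functions $H,f,g$ are measurable in $(t,x)$ and continuous in their
last variable. There are constants $\gamma>1$ and $c_0\geq1$ such that:
\begin{itemize}
\item[(A1)] $H$ is $C^1$ and strictly convex in $p$, and
$c_0^{-1}|p|^\gamma-c_0\leq H(t,x,p)\leq c_0(1+|p|^\gamma)$.
\item[(A2)] $f$ and $g$ are nondecreasing in $m\geq0$. There are
nondecreasing functions $f_0,g_0:[0,\infty)\to[0,\infty)$ with
\[
f_0(m)-c_0\leq f(t,x,m)\leq c_0(1+f_0(m)),\qquad
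g_0(m)-c_0\leq g(x,m)\leq c_0(1+g_0(m)).
\]
\item[(A3)] $m_0$ is a bounded probability density.
\end{itemize}
The growth of $f_0$ and $g_0$ is arbitrary. The Lagrangian is
\[
\ell(t,x,\beta)=\sup_p\{-\beta\cdot p-H(t,x,p)\}.
\]
We often omit $(t,x)$ from $H,\ell,f,g$.

\begin{definition}\label{def}
A {\em weak solution} of \eqref{MFG} is a pair $(u,m)$ such that:
\begin{itemize}
\item[(i)] $u\in L^1(0,T;W^{1,1}(\T))$ is bounded below, and
$0\leq m\in L^1(Q)$;
\item[(ii)] $|Du|^\gamma$, $m|Du|^\gamma$ and $f(m)$ belong to $L^1(Q)$;
\item[(iii)] $m$ solves \eqref{FP} with $b=-D_pH(Du)$ and $S=0$, the
measure $m(T)$ has a density, and $g(m(T))\in L^1(\T)$;
\item[(iv)] $u$ solves \eqref{lin} with $h=f(m)-H(Du)$ and $u_T=g(m(T))$.
\end{itemize}
\end{definition}

No energy identity is included in the definition.

\subsection{Hamiltonians below the natural growth}

\begin{thm}\label{main}
Assume {\rm(L1), (L2), (A1)--(A3)} and $\gamma<\sigma$. Then \eqref{MFG}
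has exactly one weak solution. It satisfies $u,m\in C([0,T];L^1(\T))$ and
$m>0$ a.e., and with $b=-D_pH(Du)$,
\begin{equation}\label{energy}
\int m_0\,u(0)=\iint m\,\big(\ell(b)+f(m)\big)+\int m(T)\,g(m(T)).
\end{equation}
\end{thm}

\subsection{Hamiltonians at or above the natural growth}

\begin{thm}\label{non}
Let $\sigma\in(1,2)$ and $\gamma\geq\sigma$. Take
$\LL=-(-\Delta)^{\sigma/2}$, $H=|p|^\gamma/\gamma$, $f=g=0$, and any $m_0$
satisfying {\rm(A3)}. Besides $(0,P_t^*m_0)$, the system \eqref{MFG} has,
for each $T_0\in(0,T)$, a weak solution $(u,m)$ such that:
\begin{itemize}
\item[(a)] $u$ is bounded, $u\in C([0,T];L^1(\T))$, and
$\int m_0\,u(0)\leq-1$;
\item[(b)] $m(t)$ has a bounded density for every $t\neq T_0$, while
$m(T_0)$ charges a compact Lebesgue null set.
\end{itemize}
\end{thm}

Uniqueness also fails for some strictly increasing couplings, see Remark
\ref{strict}. For $\gamma\geq\sigma$ we do not address existence for
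general data. Nor do we know whether uniqueness at $\gamma=\sigma$ is
restored by adding $m\in C([0,T];L^1)$ to Definition \ref{def}. That
property is automatic for $\gamma<\sigma$, and also for Brownian noise with
$\gamma\leq2$ \cite{P}.

\section{Heat kernel estimates}\label{s:heat}

Let $\zeta_t=DK_t/K_t$, and set $\zeta_t=0$ where $K_t=0$. At such points
$DK_t=0$, since $K_t$ is smooth and nonnegative.

\begin{lemma}\label{score}
For every $r\geq1$ and $0<t\leq T$,
\ $\int_{\R^d}|\zeta_t|^rK_t\,dz\leq C_r\,t^{-r/\sigma}$.
\end{lemma}

\begin{proof}
It is enough to take an integer $r=k\geq2$ and one coordinate direction
$e$. Put $K=K_{t/(k+1)}$. On each line parallel to $e$, each set
$\{K>\lambda\}$ with $\lambda>0$ is a union of bounded intervals. By the
layer cake formula, $K$ is the density of $A+aUe$, where $U$ is uniform on
$[0,1]$ and independent of $(A,a)\in\R^d\times(0,\infty)$. Counting the
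endpoints of the intervals gives $\E[2/a]=\|\partial_eK\|_1$.

Take independent copies indexed by $i=0,\dots,k$. Then $Z_t$ has the law of
$\sum A_i+Ye$, where $Y=\sum a_iU_i$. Condition on all $(A_i,a_i)$. The
density $\varrho$ of $Y$ is symmetric on $[0,\sum a_i]$ and equals
$y^k/(k!\prod a_i)$ for small $y>0$. By Brunn's theorem on sections of a
convex body, $v=\varrho^{1/k}$ is concave on this interval. Hence
$|v'|^k\leq1/(k!\prod a_i)$, and
\[
\int|\varrho'|^k\varrho^{1-k}=k^k\int|v'|^k
\leq\frac{k^k}{k!}\,\frac{\sum a_i}{\prod a_i}.
\]
By independence, $\xi=\varrho'(Y)/\varrho(Y)$ therefore satisfies
$\E|\xi|^k\leq C_k\|\partial_eK\|_1^k$. Integration by parts in $Y$ shows
that $e\cdot\zeta_t(Z_t)=\E[\xi\,|\,Z_t]$. We conclude by Jensen's
inequality and (L2).
\end{proof}

\begin{lemma}\label{irr}
{\rm(a)} Let $0\leq\phi\in L^1(\T)$ be nontrivial. Suppose that for every
$\eps>0$ we have $\mu_\eps*\phi=0$ a.e.\ on $\{\phi=0\}$. Then $\phi>0$
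a.e.

{\rm(b)} For $t>0$, the periodization $k_t$ of $K_t$ is smooth and strictly
positive.
\end{lemma}

\begin{proof}
(a) Let $A=\{\phi>0\}$. For $\mu$-a.e.\ $z$ we have $A+z\subset A$ up to a
null set. The two sets have equal measure, so $A+z=A$ up to a null set.
Suppose $1_A$ has a nonzero Fourier coefficient at some $j\neq0$. Then
$j\cdot z\in\mathbb Z$ for $\mu$-a.e.\ $z$, and so
$|\E e^{2\pi ij\cdot Z_t}|=1$. This is impossible, because $Z_t$ has a
density. Thus $1_A$ is constant.

(b) The jumps of $Z$ larger than $\eps$ form an independent compound
Poisson process. Hence $\mu_\eps*k_t$ is absolutely continuous with respect
to $k_t$, and $k_t>0$ a.e.\ by (a). Then $k_t=k_{t/2}*k_{t/2}>0$
everywhere.
\end{proof}

\begin{lemma}\label{cpt}
{\rm(a)} The solution map $(u_T,h)\mapsto u$ of \eqref{lin} is bounded from
$L^1(\T)\times L^1(Q)$ to $C([0,T];L^1)$. It is compact as a map into
$L^1(0,T;W^{1,1})$.

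{\rm(b)} If $q>\sigma'$, the map $w\mapsto\int_0^t\dv P^*_{t-s}w(s)\,ds$ is
compact from $L^q(0,T;L^1)$ to $C([0,T];L^1)$.
\end{lemma}

\begin{proof}
Boundedness in (a) is clear from the Duhamel formula. Multiply the
semigroups at time $s$ by a smooth cutoff that vanishes near $s=0$ and
equals $1$ for $s\geq\delta$. The resulting operators have smooth kernels,
so they are compact. By \eqref{grad}, the change in operator norm is
$O(\delta^{1-1/\sigma})$ in (a) and $O(\delta^{1/q'-1/\sigma})$ in (b).
\end{proof}

\section{Hamilton--Jacobi--Bellman equations with integrable data}
\label{s:hjb}

The next lemma will give equi-integrability of the Hamiltonian term. Fix a
smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and
$\Theta'=1$ on $[2,\infty)$. For $k>0$ put $\Theta_k(y)=k\Theta(y/k)$.

\begin{lemma}\label{trunc}
Let $u\geq0$ solve \eqref{lin}, with $\|h\|_1+\|u_T\|_1\leq M$.

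{\rm(a)} $\iint\Theta_k'(u)\,h+\int(u_T-k)^+\geq0$.

{\rm(b)} If $1\leq r<\sigma$, then $\iint_{\{u<k\}}|Du|^r\leq C(k,r,M)$.
\end{lemma}

\begin{proof}
By mollification in $x$ we may assume that $u$ is smooth in $x$. Convexity
gives $\Gamma:=\LL\Theta_k(u)-\Theta_k'(u)\LL u\geq0$, and
\[
(-\partial_t-\LL)\Theta_k(u)=\Theta_k'(u)h-\Gamma .
\]
Integrating over $Q$ we get
$0\leq\iint\Gamma\leq\iint\Theta_k'(u)h+\int\Theta_k(u_T)\leq M$. This
proves (a).

For (b) let $w=u-\Theta_k(u)$. Then $0\leq w\leq2k$, $w=u$ on $\{u<k\}$,
and $\|(\partial_t+\LL)w\|_1\leq2M$. Extend $w$ by zero for $t>T$, and set
$w_s(t)=P_sw(t+s)$. We use the Duhamel formula for $t<T-s$ and the bound on
$w$ for $t\geq T-s$. This gives $\|w-w_s\|_{L^1(Q)}\leq Cs$. Since
$|w-w_s|\leq2k$, it follows that $\|w-w_s\|_{L^r(Q)}\leq Cs^{1/r}$.

Now $(w_s-w_{2s})(t)=P_s(w-w_s)(t+s)$, so \eqref{grad} yields
\[
\|D(w_s-w_{2s})\|_{L^r(Q)}\leq Cs^{1/r-1/\sigma}.
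\]
Sum over $s=2^{-j}T$, $j\geq1$, and use $w_T=0$. Then
$\|Dw\|_{L^r(Q)}\leq C$.
\end{proof}

\section{Fokker--Planck equations}\label{s:fp}

In this section $q>\sigma'$ is fixed. In particular $q>2$. A solution
$m\geq0$ of \eqref{FP} with $m_0\in L^1$ has {\em finite energy} if
$m|b|^q\in L^1(Q)$. Its mass is bounded in time, so $bm\in L^q(0,T;L^1)$ by
H\"older's inequality. Hence $m\in C([0,T];L^1)$ by \eqref{Duh} and Lemma
\ref{cpt}.

\subsection{Comparison}

\begin{proposition}\label{comp}
Let $m_1,m_2$ be finite energy solutions of \eqref{FP} with the same drift
$b$ and with sources $S_1\leq S_2$. Assume that $m_1(0)\leq m_2(0)$ and
that $\int m_2(t)>0$ for all $t$. Then $m_1\leq m_2$.
\end{proposition}

\begin{proof}
1. (A convex functional.) Write $\phi^{[s]}=P_s^*\phi$. Put $M=m_1+m_2$ and
$\rho=m_1/M$, with $\rho=0$ where $M=0$. For $s>0$, Lemma \ref{irr} shows
that $M^{[s]}$ is bounded away from zero. Let $\rho_s=m_1^{[s]}/M^{[s]}$.
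For $\delta\in(0,1)$ define
\[
\Psi(y_1,y_2)=\tfrac12\Big(y_1-y_2
+\sqrt{(y_1-y_2)^2+\delta^2(y_1+y_2)^2}\Big)
=(y_1+y_2)\,\Phi\Big(\frac{y_1}{y_1+y_2}\Big).
\]
The function $\Phi$ is smooth on $[0,1]$, and $\Phi''>0$ there. Constants
below may depend on $\delta$. Set
\[
F(t,s)=\int\Psi\big(m_1^{[s]}(t),m_2^{[s]}(t)\big),\qquad
G(s)=\int_0^T\big(F(t,0)-F(t,s)\big)\,dt .
\]
By Jensen's inequality, $F$ is nonincreasing in $s$. Hence $G$ is
nondecreasing, and $G(0+)=0$. Since
$\partial_sm_i^{[s]}=\LL^*m_i^{[s]}$, the equations give
\begin{equation}\label{Fts}
\partial_tF=\partial_sF+E_1+E_2\qquad(s>0),
\end{equation}
where
\[
E_1=\int\Phi''(\rho_s)\,D\rho_s\cdot
\big[(bm_1)^{[s]}-\rho_s(bM)^{[s]}\big],\qquad
E_2=\int\big(\partial_1\Psi\,S_1^{[s]}+\partial_2\Psi\,S_2^{[s]}\big).
\]
We have $\partial_1\Psi=\chi+\omega$ and $\partial_2\Psi=-\chi+\omega$,
with $0\leq\chi\leq1$ and $0\leq\omega\leq\delta/2$. Therefore
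$E_2\leq\delta\int(|S_1|+|S_2|)$.

2. (The commutator.) Let $\mathbf E$ denote integration against the finite
measure $M(t,y)K_s(z)\,dt\,dy\,dz$. Let $\langle\cdot\rangle$ be the
conditional average given $(t,x)$, where $x=y+z\in\T$. Regard $\rho$ and
$b$ as functions of $(t,y)$, and $\zeta_s$ as a function of $z$. Then
$\rho_s=\langle\rho\rangle$, and
\[
D\rho_s=\langle(\rho-\rho_s)\zeta_s\rangle,\qquad
(bm_1)^{[s]}-\rho_s(bM)^{[s]}=M^{[s]}\langle(\rho-\rho_s)b\rangle .
\]
Let $W=\langle(\rho-\rho_s)^2\rangle$, so that $W\leq1$. As $\Phi$ is
uniformly convex,
\[
\mathbf EW\leq C\,\mathbf E[\Phi(\rho)-\Phi(\rho_s)]=CG(s).
\]
Choose $k\geq2$ so large that $\theta:=1-1/q-1/k>1/\sigma$. The
Cauchy--Schwarz and H\"older inequalities and Lemma \ref{score} give
\begin{equation}\label{E1}
\int_0^T|E_1|\,dt
\leq C\,\mathbf E\big[\langle|\zeta_s|^2\rangle^{1/2}
\langle|b|^2\rangle^{1/2}W\big]
\leq Cs^{-1/\sigma}G(s)^\theta .
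\end{equation}

3. (Conclusion.) Integrate \eqref{Fts} in $t$. Since $F$ is bounded, we get
$G'(s)\leq C+Cs^{-1/\sigma}G(s)^\theta$. As $G$ is nondecreasing,
\[
G(s)\leq Cs+Cs^{1-1/\sigma}G(s)^\theta .
\]
We have $(1-1/\sigma)/(1-\theta)>1$, so Young's inequality gives
$G(s)\leq Cs$. Thus the right side of \eqref{E1} tends to zero as $s\to0$.
Using $\partial_sF\leq0$ in \eqref{Fts}, we obtain
\[
F(t,0)\leq F(0,0)+\delta\iint(|S_1|+|S_2|).
\]
Letting $\delta\to0$ gives $\int(m_1(t)-m_2(t))^+\leq0$.
\end{proof}

\subsection{Bounded densities}

\begin{proposition}\label{kill}
Let $\lambda>0$, $b\in L^q(Q)$, and $V\in L^1(Q)$ with
$V\geq\lambda|b|^q$. Let $n_0,S\geq0$ be bounded, and let $t_0\in[0,T)$.
Then
\[
\partial_tn-\LL^*n+\dv(bn)+Vn=S,\qquad n(t_0)=n_0,
\]
has a solution on $[t_0,T]$ such that
\[
0\leq n(t)\leq C_\lambda\big(\|n_0\|_\infty+(t-t_0)\|S\|_\infty\big).
\]
The constant $C_\lambda$ does not depend on $b$, $V$ or $t_0$.
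\end{proposition}

\begin{proof}
1. (One supersolution for all drifts.) Let $r=q'$, so that $r<\sigma$. By
Young's inequality there is $c_\lambda$ such that
\begin{equation}\label{young}
\beta\cdot p-\lambda|\beta|^qy\leq c_\lambda|p|^ry^{1-r}
\qquad(\beta,p\in\R^d,\ y>0).
\end{equation}
Define
\[
J_\tau\phi(x)=\int_{\R^d}\phi(x+z)\,|\zeta_\tau(z)|^rK_\tau(z)\,dz .
\]
This operator preserves positivity. By Lemma \ref{score}, its norm on
$L^1(\T)$ and on $C^4(\T)$ is at most $C\tau^{-r/\sigma}$, which is
integrable in $\tau$. Given a smooth $\phi>0$, the Volterra equation
\[
h(\tau)=c_\lambda J_\tau\phi+c_\lambda\int_0^\tau J_{\tau-s}h(s)\,ds
\]
is therefore solved by its Neumann series. The solution satisfies $h\geq0$,
$h\in L^1(0,T;C^4)$, and $\|h\|_{L^1(Q)}\leq C_\lambda\|\phi\|_1$. Put
\[
w(\tau)=P_\tau\phi+\int_0^\tau P_{\tau-s}h(s)\,ds .
\]
Then $w>0$ and $\|w(\tau)\|_1\leq C_\lambda\|\phi\|_1$. Differentiate the
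kernels and apply H\"older's inequality. This gives
\[
|Dw|^r\leq w^{r-1}\Big(J_\tau\phi+\int_0^\tau J_{\tau-s}h(s)\,ds\Big)
=c_\lambda^{-1}w^{r-1}h .
\]
By \eqref{young}, for every $\beta\in\R^d$,
\begin{equation}\label{super}
\partial_\tau w-\LL w=h\geq\beta\cdot Dw-\lambda|\beta|^qw .
\end{equation}

2. (Lipschitz coefficients.) Let $b$ and $V$ be bounded and Lipschitz. The
law of $dX=b(t,X)\,dt+dZ$, killed at rate $V$ and with mass injected at
rate $S$, is a nonnegative measure valued solution $n$. Test it with
$(s,x)\mapsto w(t-s,x)$ on $[t_0,t]$. By \eqref{super},
\[
\int\phi\,dn(t)\leq\int n_0\,w(t-t_0)+\int_{t_0}^t\!\int S(s)\,w(t-s)\,ds
\leq C_\lambda\big(\|n_0\|_\infty+(t-t_0)\|S\|_\infty\big)\|\phi\|_1 .
\]
Since $\phi$ is arbitrary, $n(t)$ has a density with the stated bound.

3. (General coefficients.) Take smooth $b_j\to b$ in $L^q$ and smooth
nonnegative $R_j\to V-\lambda|b|^q$ in $L^1$. Apply step 2 with $b_j$ and
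$V_j=\lambda|b_j|^q+R_j$. A weak-$*$ limit of the solutions solves the
equation and satisfies the bound.
\end{proof}

\begin{remark}\label{bdd}
Let $b$ be bounded, $S=0$, and $m_0$ a bounded probability density. Then
\eqref{FP} has a unique nonnegative solution, and it is bounded. For
existence, take $V$ constant in Proposition \ref{kill} and multiply by
$e^{Vt}$. Uniqueness follows from Proposition \ref{comp}.
\end{remark}

\subsection{Positivity}

\begin{proposition}\label{pos}
Let $b\in L^q(Q)$, and let $m$ be a finite energy solution of \eqref{FP}
with $S=0$ and mass one. Then $m>0$ a.e.
\end{proposition}

\begin{proof}
Fix $\eps>0$, and let $\tilde P^*$ be the adjoint semigroup of the operator
$\LL_\eps$ in \eqref{split}. The function $e^{c_\eps t}m$ solves \eqref{FP}
for $\LL_\eps$ with source
\[
e^{c_\eps t}\mu_\eps*m\geq R:=\min\{1,\mu_\eps*m\}.
\]
Let $n$ be given by Proposition \ref{kill} for $\LL_\eps$, with $V=|b|^q$,
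source $R$, and $n(t-\tau)=0$. Then $0\leq n\leq C\tau$ on $[t-\tau,t]$.
Proposition \ref{comp} gives $n(t)\leq e^{c_\eps t}m(t)$. By \eqref{Duh},
\eqref{grad} and $q'<\sigma$,
\[
\Big\|n(t)-\int_{t-\tau}^t\tilde P^*_{t-s}R(s)\,ds\Big\|_1
\leq C\tau\int_{t-\tau}^t\big((t-s)^{-1/\sigma}\|b(s)\|_1
+\|b(s)\|_q^q\big)\,ds=o(\tau).
\]
If $t$ is a Lebesgue point of $R:(0,T)\to L^1(\T)$, then
$n(t)/\tau\to R(t)$ in $L^1$ as $\tau\to0$. Hence $R(t)=0$ a.e.\ on
$\{m(t)=0\}$. For a.e.\ $t$ this holds for all rational $\eps>0$, and so
for all $\eps>0$ by monotonicity. Lemma \ref{irr}(a) finishes the proof.
\end{proof}

\section{Existence -- Proof of Theorem \ref{main}, first part}\label{s:ex}

Let $q=\gamma'$, so that $q>\sigma'$. Replacing $(H,f,g)$ by
$(H-c,f+c,g+c)$ only adds $c+2c(T-t)$ to $u$. In this section and the next
we may therefore assume
\begin{equation}\label{norm}
f\geq f_0,\qquad g\geq g_0,\qquad
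C^{-1}|\beta|^q\leq\ell(\beta)\leq C(1+|\beta|^q).
\end{equation}
Convexity and (A1) also give
$C^{-1}|p|^\gamma-C\leq|D_pH(p)|^q\leq C(1+|p|^\gamma)$.

\medskip\noindent
1. (Approximation.) Let $f_j=f\wedge j$, $g_j=g\wedge j$, and
\[
H_j(p)=\max_{|\beta|\leq j}\{-\beta\cdot p-\ell(\beta)\}.
\]
Since $H$ is $C^1$ in $p$, the Lagrangian is strictly convex. Hence the
maximizer $\beta_j(p)$ is unique and continuous in $p$. The function $H_j$
is Lipschitz in $p$, and $-C\leq H_j\leq H$. Where $|D_pH|\leq j$ we have
$H_j=H$ and $\beta_j=-D_pH$.

Given $0\leq\nu\in C([0,T];L^1)$, solve
\[
-\partial_tu-\LL u+H_j(Du)=f_j(\nu),\qquad u(T)=g_j(\nu(T)).
\]
By \eqref{grad}, the Duhamel map is a contraction in $L^1(0,T;W^{1,1})$
with an exponential weight in time. So $u$ exists, is unique, and depends
continuously on $\nu$. Let $m$ solve \eqref{FP} with $b=\beta_j(Du)$ and
$S=0$, as in Remark \ref{bdd}.

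The map $\nu\mapsto m$ has relatively compact range by Lemma \ref{cpt}(b).
It is continuous by this compactness and the uniqueness in Remark
\ref{bdd}. Schauder's theorem gives a fixed point, which we denote
$(u_j,m_j)$, with drift $b_j$.

\medskip\noindent
2. (Uniform bounds.) Write $\bar f_j=f_j(m_j)$, $\bar g_j=g_j(m_j(T))$ and
$\bar H_j=H_j(Du_j)$. Since $m_j$ and $b_j$ are bounded, we may let
$\eps\to0$ in \eqref{dual}. This gives
\[
\mathcal E_j:=\iint m_j\big(\ell(b_j)+\bar f_j\big)+\int m_j(T)\,\bar g_j
=\int m_0\,u_j(0).
\]
The same identity holds for any initial time and any bounded initial
density, with the same drift $b_j$. Its left side is nonnegative, so
$u_j\geq0$. Integrating the HJB equation gives
\begin{equation}\label{mean}
\int u_j(0)+\iint\bar H_j=\iint\bar f_j+\int\bar g_j .
\end{equation}
For every $R>0$, assumption (A2) gives
\begin{equation}\label{equi}
\bar f_j\leq C_R+R^{-1}m_j\bar f_j,\qquad
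\bar g_j\leq C_R+R^{-1}m_j(T)\,\bar g_j .
\end{equation}
Thus
$\mathcal E_j\leq\|m_0\|_\infty\int u_j(0)
\leq C_R+\|m_0\|_\infty\mathcal E_j/R$.
Taking $R$ large shows that $\mathcal E_j\leq C$. By \eqref{equi},
$\bar f_j$ and $\bar g_j$ are equi-integrable. By \eqref{mean}, $\bar H_j$
is bounded in $L^1(Q)$.

\medskip\noindent
3. (Compactness.) We have $\iint m_j|b_j|^q\leq C$. By Lemma \ref{cpt},
along a subsequence,
\[
m_j\to m\ \text{ in }C([0,T];L^1),\qquad u_j\to u\ \text{ in }L^1(0,T;W^{1,1}).
\]
We may also assume that $m_j$, $m_j(T)$ and $Du_j$ converge a.e. Then
$\bar f_j\to f(m)$ and $\bar g_j\to g(m(T))$ in $L^1$. Moreover
$b_j\to b=-D_pH(Du)$ and $\bar H_j\to H(Du)$ a.e. Fatou's lemma gives
$|Du|^\gamma,\ m|Du|^\gamma\in L^1(Q)$. The fluxes $m_jb_j$ are
equi-integrable by H\"older's inequality, so $m_jb_j\to mb$ in $L^1(Q)$.

\medskip\noindent
4. (The Hamiltonian term.) Choose $C$ with $\bar H_j+C\geq0$. By Lemma
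\ref{trunc}(a),
\[
\iint_{\{u_j\geq2k\}}(\bar H_j+C)
\leq\iint_{\{u_j>k\}}(\bar f_j+C)+\int(\bar g_j-k)^+ .
\]
Since $|\{u_j>k\}|\leq C/k$, the right side tends to zero as $k\to\infty$,
uniformly in $j$. On $\{u_j<2k\}$ we use
$|\bar H_j|\leq C(1+|Du_j|^\gamma)$ and Lemma \ref{trunc}(b) with
$\gamma<r<\sigma$. Together these bounds show that $\bar H_j$ is
equi-integrable. Hence $\bar H_j\to H(Du)$ in $L^1(Q)$, and $(u,m)$ is a
weak solution.\qed

\section{Uniqueness -- Proof of Theorem \ref{main}, second part}\label{s:un}

Let $(u,m)$ and $(\tilde u,\tilde m)$ be weak solutions, with drifts $b$
and $\tilde b$. By increasing $c$ in the normalization \eqref{norm}, we may
assume $u,\tilde u\geq0$. Both drifts are in $L^q(Q)$, and both densities
have finite energy. By Lemma \ref{cpt} and Proposition \ref{pos}, all four
functions are in $C([0,T];L^1)$, and $m,\tilde m>0$ a.e.

Write $\bar f=f(m)$ and $\bar g=g(m(T))$, and define
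\[
\mathcal J(n,\beta)=\iint n\,\big(\ell(\beta)+\bar f\big)+\int n(T)\,\bar g .
\]

\begin{lemma}\label{lower}
$\mathcal J(m,b)\leq\int m_0\,u(0)$. In particular $m\bar f$ and
$m(T)\bar g$ are integrable.
\end{lemma}

\begin{proof}
Let $n_\lambda$ be given by Proposition \ref{kill} with $V=\lambda|b|^q$,
$S=0$ and $n_\lambda(0)=m_0$. Apply \eqref{dual} to $n_\lambda$, and drop
the term $Vu^\eps\geq0$. Since $n_\lambda$ is bounded, $b\in L^q$ and
$Du\in L^\gamma$, we can let $\eps\to0$. Using
$-H(Du)-b\cdot Du=\ell(b)$ we get
\[
\mathcal J(n_\lambda,b)\leq\int m_0\,u(0).
\]
By Proposition \ref{comp}, $n_\lambda\leq m$. Therefore
\[
\|m(t)-n_\lambda(t)\|_1=\lambda\int_0^t\!\int n_\lambda|b|^q
\leq\lambda\iint m|b|^q\longrightarrow0\qquad\text{as }\lambda\to0 .
\]
The claim follows from Fatou's lemma.
\end{proof}

\begin{lemma}\label{upper}
Let $B=H(Du)+\tilde b\cdot Du+\ell(\tilde b)\geq0$. Then
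\[
\int m_0\,u(0)+\iint\tilde m\,B\leq\mathcal J(\tilde m,\tilde b)<\infty .
\]
\end{lemma}

\begin{proof}
Put $B_\eps=(H(Du))^\eps+\tilde b\cdot Du^\eps+\ell(\tilde b)$. Formula
\eqref{dual} for $\tilde m$ reads
\[
\int m_0\,u^\eps(0)+\iint\tilde m\,B_\eps
=\iint\big(\tilde m\,\ell(\tilde b)+\tilde m^\eps\bar f\big)
+\int\tilde m(T)^\eps\,\bar g .
\]
By (A1) and Jensen's inequality,
$(H(Du))^\eps\geq C^{-1}|Du^\eps|^\gamma-C$. Hence
$B_\eps\geq-C(1+|\tilde b|^q)$, and this bound is integrable against
$\tilde m$. Along a subsequence $B_\eps\to B$ a.e., so Fatou's lemma
applies on the left side.

For the right side let $F_0(y)=\int_0^yf_0$. This function is convex, and
\[
F_0(y)\leq yf_0(y),\qquad yf_0(m)\leq F_0(y)+mf_0(m).
\]
By Lemma \ref{lower} for both solutions, $mf_0(m)$ and $F_0(\tilde m)$ are
integrable. By (A2) and Jensen's inequality,
\[
0\leq\tilde m^\eps\bar f
\leq C\big(\tilde m^\eps+(F_0(\tilde m))^\eps+mf_0(m)\big).
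\]
The majorant converges in $L^1(Q)$. Hence
$\iint\tilde m^\eps\bar f\to\iint\tilde m\bar f<\infty$. The terminal term
is treated in the same way, with $g_0$ in place of $f_0$.
\end{proof}

Taking $(\tilde u,\tilde m)=(u,m)$ in the two lemmas proves \eqref{energy}.
In general they give
\[
\mathcal J(m,b)+\iint\tilde mB\leq\mathcal J(\tilde m,\tilde b).
\]
Exchange the two solutions, let $\tilde B$ be the corresponding function,
and add the two inequalities. All terms are finite, and we obtain
\begin{multline*}
\iint\big(f(m)-f(\tilde m)\big)(m-\tilde m)
+\int\big(g(m(T))-g(\tilde m(T))\big)\big(m(T)-\tilde m(T)\big)\\
+\iint\big(\tilde mB+m\tilde B\big)\leq0 .
\end{multline*}
Each integrand is nonnegative. Since $\tilde m>0$ a.e., we get $B=0$ a.e.
This means $\tilde b=-D_pH(Du)=b$, and strict convexity gives
$Du=D\tilde u$. Then $m=\tilde m$ by Proposition \ref{comp}. Finally $u$
and $\tilde u$ solve \eqref{lin} with the same data, so $u=\tilde u$.\qed

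\section{Non-uniqueness -- Proof of Theorem \ref{non}}\label{s:non}

Now $Z$ is the isotropic $\sigma$-stable process, $q=\gamma'\leq\sigma'$,
and $\ell(\beta)=|\beta|^q/q$. Controls are progressively measurable
processes $a$ with $\E\int|a|^q\,dt<\infty$, and $dX=a\,dt+dZ$. The
following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{sing}
Let $T_0>0$, and let $X_0$ be independent of $Z$. There are a control $a$,
a constant $C$, and a Borel null set $N'\subset\T$ such that, almost
surely,
\[
\int_0^{T_0}|a_t|^{\sigma'}dt\leq C\qquad\text{and}\qquad X_{T_0}\in N'.
\]
\end{lemma}

Let $X_0$ have density $m_0$, and take this control. Since $q\leq\sigma'$,
we have $A:=\E\int_0^{T_0}\ell(a_t)\,dt<\infty$. By inner regularity there
is a compact null set $N$ with $\mathbb P(X_{T_0}\in N)\geq1/2$. Put
$\kappa=2(A+1)$.

\medskip\noindent
1. (Approximate rewards.) Choose smooth $\phi_j$ with
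$-\kappa\leq\phi_j\leq0$, equal to $-\kappa$ on $N$, and vanishing outside
the $1/j$-neighbourhood of $N$. Define
\[
v_j(t,x)=\inf_a\E\Big[\int_t^{T_0}\ell(a_s)\,ds+\phi_j(X_{T_0})\Big],
\qquad X_t=x .
\]
We claim that $v_j\in C([0,T_0];C^1)$ and
\begin{equation}\label{vj}
-\partial_tv_j-\LL v_j+H(Dv_j)=0,\qquad v_j(T_0)=\phi_j .
\end{equation}
To see this, replace $H$ by the Lipschitz truncation $H_R$ of Section
\ref{s:ex}. The Duhamel map then has a fixed point $v$ in $C([0,T_0];C^1)$.
The functions $v^\eps$ solve the same equation up to an error that tends to
zero uniformly. Apply It\^o's formula to $v^\eps$, first with arbitrary
controls $|a|\leq R$, and then with Lipschitz approximations of the
feedback $\beta_R(Dv^\eps)$. This shows that $v$ is the value function for
controls bounded by $R$. In particular $\|Dv\|_\infty\leq\|D\phi_j\|_\infty$.
For large $R$ we thus have $H_R(Dv)=H(Dv)$. It\^o's formula with arbitrary
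controls then gives $v=v_j$.

\medskip\noindent
2. (Uniform estimates.) Clearly $-\kappa\leq v_j\leq0$. Using the control
from Lemma \ref{sing}, and integrating \eqref{vj}, we find
\begin{equation}\label{neg}
\int m_0\,v_j(0)\leq A-\kappa/2=-1,\qquad
\int_0^{T_0}\!\!\int H(Dv_j)\leq\kappa .
\end{equation}

Let $\tau=T_0-t$. Nearly optimal controls $a$ for $(t,y)$ satisfy
$\E\int\ell(a)\leq\kappa+1$. Started from $x$, the control $a+(y-x)/\tau$
reaches the same terminal point. The added term has $L^q$ norm
$|x-y|\tau^{-1/\gamma}$. It follows that
\begin{equation}\label{lip}
\|Dv_j(t)\|_\infty\leq C(T_0-t)^{-1/\gamma}.
\end{equation}

Next suppose $\operatorname{dist}(x,N)\geq3r$ and $1/j\leq r$. A path from
$(t,x)$ can have $\phi_j(X_{T_0})\neq0$ only if $|Z_{T_0}-Z_t|\geq r$ or
$\int|a|\geq r$. In the second case it pays at least $r^q\tau^{1-q}/q$.
This exceeds $\kappa$ when $\tau$ is below some $\tau(r)>0$. Hence
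\begin{equation}\label{bar}
v_j(t,x)\geq-\kappa\,\mathbb P(|Z_\tau|\geq r)\qquad\text{for }\tau<\tau(r).
\end{equation}

\medskip\noindent
3. (The value function.) By \eqref{neg} and Lemma \ref{cpt}(a), a
subsequence of $v_j$ converges to some $u$ in $L^1(0,T_0;W^{1,1})$. By
\eqref{lip}, $H(Dv_j)\to H(Du)$ in $L^1((0,t)\times\T)$ for each $t<T_0$.
So $u$ solves the HJB equation before time $T_0$. By the Duhamel formula
and \eqref{lip}, $v_j(t)\to u(t)$ uniformly for each $t<T_0$. Thus
$-\kappa\leq u\leq0$, and \eqref{neg}--\eqref{bar} hold for $u$.

By \eqref{bar}, $u(t)\to0$ as $t\uparrow T_0$, locally uniformly outside
$N$. Since $|N|=0$, we get $u(t)\to0$ in $L^1(\T)$. Extend $u$ by zero to
$[T_0,T]$. Then $u\in C([0,T];L^1)$ and $H(Du)\in L^1(Q)$, and $u$ solves
the HJB equation in all of $Q$ with $u(T)=0$.

\medskip\noindent
4. (The density.) The drift $b=-D_pH(Du)$ is bounded on $[0,t]$ for each
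$t<T_0$. Remark \ref{bdd} gives a solution $m$ of the FP equation on
$[0,T_0)$, bounded on compact time intervals. By \eqref{dual},
\begin{equation}\label{last}
\int m(t)\,u(t)+\int_0^t\!\int m\,\ell(b)=\int m_0\,u(0)\leq-1
\qquad(t<T_0).
\end{equation}
Hence $\int_0^{T_0}\!\int m|Du|^\gamma\leq q\kappa$. In particular $bm$ is
integrable, so $m(t)$ converges weakly to a probability measure $\nu$ as
$t\uparrow T_0$. Set $m(t)=P^*_{t-T_0}\nu$ for $t\geq T_0$, where $b=0$.
Then $(u,m)$ satisfies Definition \ref{def}.

By \eqref{last} and \eqref{bar}, every closed neighbourhood of $N$ has
$\nu$-measure at least $1/\kappa$. Therefore $\nu(N)\geq1/\kappa$, which
proves (b).\qed

\begin{remark}\label{strict}
Let $(u_1,m_1)$ be the solution just constructed. It also solves
\eqref{MFG} with $g=0$ and the strictly increasing coupling
\[
f(t,x,m)=\delta\big(\arctan m-\arctan m_1(t,x)\big).
\]
For small $\delta>0$ there is a second solution, with bounded density. To
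find it, run step 1 of Section \ref{s:ex} with this $f$ and the Hamiltonian
$H_1$. That step only needs bounded couplings and a Lipschitz Hamiltonian.
By \eqref{grad}, the Duhamel map preserves the set
$\{\|Du\|_\infty\leq\rho\}$ when $C(\delta+\rho^\gamma)\leq\rho\leq1$. On
this set $H_1(Du)=H(Du)$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{sing}}\label{app}

Let $Y$ be the first coordinate of $X$. Its noise has characteristic
function $e^{-t|\xi|^\sigma}$. Set
\[
k_j=2^{j^2},\quad\tau_j=k_j^{-\sigma},\quad\eps_j=j^{-1/2},\quad
r_j=T_0-j\tau_j,\quad t_j=T_0-\tau_j .
\]
We use indices $j\geq j_0$, where $j_0\geq2$ is so large that
$r_{j_0}\geq0$. Then $r_j<t_j<r_{j+1}$ and
$\tau_j/2\leq r_{j+1}-t_j\leq\tau_j$. With $\theta_j=2\pi k_jY_{t_j}$,
define recursively
\[
a_t=-\frac{\eps_j\sin\theta_j}{2\pi k_j(r_{j+1}-t_j)}\,e_1
\quad\text{for }t\in[t_j,r_{j+1}),\qquad a_t=0\ \text{ otherwise}.
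\]
Since $\sigma(\sigma'-1)=\sigma'$ and $\sigma'>2$,
\[
\int_0^{T_0}|a_t|^{\sigma'}dt
\leq C\sum_j\eps_j^{\sigma'}k_j^{-\sigma'}\tau_j^{1-\sigma'}
=C\sum_jj^{-\sigma'/2}<\infty .
\]

Let $\xi_j=\cos(2\pi k_jY_{r_{j+1}})$, and let $(\mathcal F_t)$ be the
filtration generated by $X_0$ and $Z$. Put
$\alpha_j=\exp(-(2\pi k_j)^\sigma(r_{j+1}-t_j))$, so that
$e^{-(2\pi)^\sigma}\leq\alpha_j\leq1$. Then
\[
\E[\xi_j\,|\,\mathcal F_{t_j}]=\alpha_j\cos(\theta_j-\eps_j\sin\theta_j)
=\alpha_j\Big(\cos\theta_j+\frac{\eps_j}2-\frac{\eps_j}2\cos2\theta_j\Big)
+O(\eps_j^2).
\]
There is no drift on $[r_j,t_j)$, and this interval has length
$(j-1)\tau_j$. Hence $|\E[e^{il\theta_j}|\mathcal F_{r_j}]|\leq e^{1-j}$
for $l=1,2$. We obtain
\begin{equation}\label{bias}
\E[\xi_j\,|\,\mathcal F_{r_j}]=\tfrac12\alpha_j\eps_j+O(\eps_j^2),
\end{equation}
with a deterministic bound on the error. Also, since $\sigma>1$, the noise
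has a first moment, and
\begin{equation}\label{tail}
\E\big|\xi_j-\cos(2\pi k_jY_{T_0})\big|
\leq Ck_j\Big((T_0-r_{j+1})^{1/\sigma}+\sum_{i>j}k_i^{-1}\Big)
\leq Cj\,4^{-j}.
\end{equation}

Let $\Lambda_n=\sum_{j=j_0}^n\eps_j^2$, which tends to infinity, and define
\[
S_n(x)=\frac1{\Lambda_n}\sum_{j=j_0}^n\eps_j\cos(2\pi k_jx_1),\qquad
s_n=\frac1{2\Lambda_n}\sum_{j=j_0}^n\alpha_j\eps_j^2
\geq\tfrac12e^{-(2\pi)^\sigma}.
\]
By orthogonality, $\|S_n\|_{L^2(\T)}\leq\Lambda_n^{-1/2}\to0$. On the other
hand, $\xi_j$ is $\mathcal F_{r_{j+1}}$-measurable, so the variables
$\xi_j-\E[\xi_j|\mathcal F_{r_j}]$ are bounded martingale differences. With
\eqref{bias}, \eqref{tail} and $\sum\eps_j^3<\infty$, this gives
\[
\E|S_n(X_{T_0})-s_n|\leq C\Lambda_n^{-1/2}\to0 .
\]
Choose a subsequence $(n_i)$ along which $S_{n_i}\to0$ a.e.\ in $\T$ and
$S_{n_i}(X_{T_0})-s_{n_i}\to0$ almost surely. Then
$N'=\{x:\liminf_iS_{n_i}(x)>0\}$ is a null set, and it contains $X_{T_0}$
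almost surely.\qed

\end{document}
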